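# The measure completion of a finite von Neumann algebra: a short proof by fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak proved that the measure topology of a finite von Neumann algebra does not depend on a choice of trace, that its completion is the algebra of affiliated operators, and that a unital $*$-homomorphism is continuous exactly when it is normal. We give a short proof from textbook facts. The resolvent identity shows that every element of the abstract completion is a fraction $bs^{-1}$ of bounded operators, and the identification with affiliated operators follows by clearing denominators. The Murray–von Neumann theorem that the affiliated operators form a $*$-algebra is obtained as a consequence.

## 1. The theorem and earlier proofs

Let $R\subseteq B(H)$ be a finite von Neumann algebra, with no countability assumption. Let $R_{\rm aff}$ be the set of closed densely defined operators in $H$ that commute with every unitary of $R'$. For a normal tracial state $\tau$ and $\varepsilon,\delta>0$, put
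$$
O_\tau(\varepsilon,\delta)=\{x\in R:\ \|xe\|\le\varepsilon\text{ and }\tau(1-e)\le\delta\text{ for some projection }e\in R\}.
$$

A family $\mathcal F$ of normal tracial states is *separating* if no nonzero positive element is annihilated by all its members. The *$\mathcal F$-topology* is the translation-invariant topology in which finite intersections of the sets $O_\tau(\varepsilon,\delta)$, $\tau\in\mathcal F$, form a base at $0$. The family of all normal tracial states gives the *$\mathfrak m$-topology*. In that case the sets $O_\tau(\varepsilon,\delta)$ already form a base, since finitely many traces can be averaged.

Write $\widetilde R$ for the $\mathfrak m$-completion of $R$, and $\widetilde R^+$ for the closure of $R^+$ in $\widetilde R$. A homomorphism is *normal* if it preserves suprema of increasing nets of self-adjoint elements that are bounded above.

**Theorem** (Nayak [11]). *Let $R,R_1,R_2$ be finite von Neumann algebras.*

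**(A)** *Every separating family, in particular every single faithful normal tracial state, defines the $\mathfrak m$-topology. This is a Hausdorff $*$-algebra topology, and it induces the $\mathfrak m$-topology on every von Neumann subalgebra.*

**(B)** *A unital $*$-homomorphism $R_1\to R_2$ is normal if and only if it is $\mathfrak m$-continuous (equivalently, being linear, Cauchy-continuous).*

**(C)** *There is a bijection $x\mapsto M_x$ of $\widetilde R$ onto $R_{\rm aff}$, equal to the identity on $R$, such that*
$$
M_{x^*}=M_x^*,\qquad M_{x+y}=\overline{M_x+M_y},\qquad M_{xy}=\overline{M_xM_y}.
$$
*Moreover, $x\in\widetilde R^+$ if and only if $M_x$ is positive.*

**(D)** *Every increasing net of self-adjoint elements of $\widetilde R$ that is bounded above has a supremum and converges to it. A unital $*$-homomorphism $\widetilde R_1\to\widetilde R_2$ is normal if and only if it is continuous. Restriction is a bijection from these maps onto the normal unital $*$-homomorphisms $R_1\to R_2$.*

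This collects Theorems 3.2, 4.3, 4.9 and 4.24 of [11], together with its Lemma 3.7 and Propositions 4.11, 4.17 and 4.21 (arXiv numbering).

### Previous work

The $*$-algebra structure of $R_{\rm aff}$ is due to Murray and von Neumann [10]. For one faithful trace, the completion theorem is due to Nelson [12], whose argument Nayak extends. Nelson completes both $R$ and $H$. He passes to rapidly Cauchy subsequences and intersects infinitely many projections to find subspaces on which a limit is bounded. He then proves a uniqueness theorem for closed operators by comparing graph projections in $M_2(R)$. Terp [14] constructs the algebra of operators first and proves completeness afterwards, with similar projection arguments.

Intrinsic complete topologies on $R_{\rm aff}$ were also known before [11]. One is Yeadon's local measure topology [16]. Ando and Matsuzawa [1] use the strong resolvent topology and give a categorical description of $R_{\rm aff}$, building on the Murray–von Neumann theorem and on noncommutative integration.

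It is also known that $R_{\rm aff}$ is the ring of fractions of $R$; see [2] and [9, Theorem 8.22]. Ghosh and Nayak [6] use Kaufman's quotient representation of closed operators [8] to extend normal homomorphisms algebraically to affiliated operators.

### What is new

The contribution is the proof. We show that **the abstract completion consists of fractions, before introducing any unbounded operator** (Lemma 3). Common denominators then settle all questions about domains and cores. I have not found this route in the literature. It makes the following replacements.

| Step | In [11] | Here |
|---|---|---|
| Independence of traces; subalgebras | Absolute continuity, exhaustion of supports, a conditional expectation | One convergence criterion |
| Dense domains | Lebesgue decomposition, extraction of sequences, infinite meets of projections | The resolvent identity |
| Closed operators | Completion of $H$ | One adjoint identity |
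| Sums and products | Graph projections in $M_2(R)$ | Common denominators |

No reduction to countably decomposable algebras is needed.

Some ingredients are familiar. The description of neighbourhoods as "small norm plus small rank" is in Fack and Kosaki [5]. Testing convergence in measure by a bounded transform is classical; for one trace see [4, Lemma 2.4]. Corollary 2 is well known. All of these are proved below.

The proof of the Theorem occupies Sections 2–5. Section 6 checks that $M_x$ is exactly the operator defined in [11, 12], and recovers the operator inequalities of [11].

### Facts assumed

We use the bicommutant theorem, the spectral theorem, polar decomposition, the completion of a Hausdorff topological vector space, and the following standard facts.

* The unit ball of $R$ is ultraweakly compact and strongly complete. Normal positive maps are ultraweakly continuous. The normal tracial states of a finite von Neumann algebra form a separating family.
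* A densely defined operator with densely defined adjoint is closable.
* (von Neumann; see [13, Theorem 13.13].) If $T$ is closed and densely defined, then $s=(1+T^*T)^{-1}$ and $Ts$ are bounded and everywhere defined, $s$ is injective, and $sH$ is a core for $T$.

## 2. The topology: proof of (A) and (B)

Fix $\tau$. Let $\ell(z)$ be the range projection of $z\in R$, and put $\operatorname{rk}z=\tau(\ell(z))$. Polar decomposition gives $\operatorname{rk}z^*=\operatorname{rk}z$. Since $\ell(zb)\le\ell(z)$, it follows that $\operatorname{rk}(azb)\le\operatorname{rk}z$. For projections we have $e\vee f=e+\ell((1-e)f)$, so $\tau(e\vee f)\le\tau(e)+\tau(f)$. Hence $\operatorname{rk}$ is subadditive. Now
$$
O_\tau(\varepsilon,\delta)=\{y+z:\ y,z\in R,\ \|y\|\le\varepsilon,\ \operatorname{rk}z\le\delta\}.
$$
For one inclusion write $x=xe+x(1-e)$. For the other, let $e$ be the kernel projection of $z$.

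Thus $O_\tau(\varepsilon,\delta)$ contains the norm ball of radius $\varepsilon$. It is stable under adjoints and under multiplication by contractions on either side. Using $(y+z)(y'+z')=yy'+yz'+z(y'+z')$ for the product, we also get
$$
\begin{aligned}
O_\tau(\varepsilon,\delta)+O_\tau(\varepsilon',\delta')&\subseteq O_\tau(\varepsilon+\varepsilon',\delta+\delta'),\\
O_\tau(\varepsilon,\delta)\,O_\tau(\varepsilon',\delta')&\subseteq O_\tau(\varepsilon\varepsilon',\delta+\delta').
\end{aligned}
$$
So each $\mathcal F$-topology makes $R$ a topological $*$-algebra with jointly continuous multiplication.

Put $\beta(x)=x^*x(1+x^*x)^{-1}$, a positive contraction.

**Lemma 1.** *Let $\mathcal F$ be separating. Then $x_i\to0$ in the $\mathcal F$-topology if and only if $\beta(x_i)\to0$ ultraweakly.*

*Proof.* We have $\beta(x)=wx$, where $w=(1+x^*x)^{-1}x^*$ is a contraction. If $e$ witnesses $x\in O_\tau(\varepsilon,\delta)$, then
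$$
\tau(\beta(x))=\tau(wxe)+\tau(\beta(x)(1-e))\le\varepsilon+\delta .
$$
Conversely, for any $x$ the projection $e=1_{[0,\varepsilon]}(|x|)$ satisfies $\|xe\|\le\varepsilon$ and $1-e\le(1+\varepsilon^{-2})\beta(x)$. Hence $x_i\to0$ if and only if $\tau(\beta(x_i))\to0$ for all $\tau\in\mathcal F$.

The last condition holds if $\beta(x_i)\to0$ ultraweakly. If it holds, every ultraweak cluster point of $(\beta(x_i))$ is positive and annihilated by $\mathcal F$, so it is zero. By compactness, $\beta(x_i)\to0$. ∎

**Proof of (A).** The criterion in Lemma 1 mentions neither $\mathcal F$ nor the ambient algebra. Applied to constant nets, it shows that the topology is Hausdorff. ∎

**Corollary 2.** *For norm-bounded nets in $R$, $\mathfrak m$-convergence is strong convergence. The unit ball of $R$ is $\mathfrak m$-complete, hence closed in $\widetilde R$.*

*Proof.* If $\|x\|\le C$, then $\beta(x)\le x^*x\le(1+C^2)\beta(x)$. So a bounded net is $\mathfrak m$-null if and only if it is strongly null. Apply this to $x_i-x$ and to $x_i-x_j$. ∎

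**Proof of (B).** A unital $*$-homomorphism $\Phi$ commutes with $\beta$. If $\Phi$ is normal, it is ultraweakly continuous, hence $\mathfrak m$-continuous by Lemma 1. If $\Phi$ is $\mathfrak m$-continuous, it is strongly continuous on bounded sets by Corollary 2. It is then normal, since the supremum of a bounded increasing net is its strong limit. ∎

## 3. The completion consists of fractions

As for any Hausdorff topological $*$-algebra, the operations of $R$ extend continuously to $\widetilde R$ [3, III, §6.5]. The point is that a product of Cauchy nets is Cauchy:
$$
\begin{aligned}
x_iy_i-x_jy_j={}&(x_i-x_j)(y_i-y_k)+(x_j-x_k)(y_i-y_j)\\
&+(x_i-x_j)y_k+x_k(y_i-y_j).
\end{aligned}\tag{1}
$$
The first two terms are small for $i,j\ge k$ once $k$ is large. With $k$ fixed, the last two tend to $0$.

Let $S$ be the set of injective operators in $R$. If $s=u|s|\in S$, then $u$ is an isometry, hence a unitary because $R$ is finite. So the elements of $S$ have dense range, and $S$ is closed under adjoints and products.

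**Lemma 3.**

1. *An element $s\in R$ is invertible in $\widetilde R$ if and only if $s\in S$.*
2. *If $h_i\in R$, $h_i\ge1$ and $h_i\to h\in\widetilde R$, then $h$ has an inverse lying in $R$, and $h_i^{-1}\to h^{-1}$.*
3. *For every $x\in\widetilde R$, the element $s=(1+x^*x)^{-1}$ exists and lies in $S$, and $xs\in R$.*
4. *For $s,s'\in S$ there are $t,t'\in S$ with $st=s't'$.*

*Proof.* (1) If $s$ is invertible and $p$ is its kernel projection, then $sp=0$ forces $p=0$. For the converse we may assume $s\ge0$, by polar decomposition. Then $e_n=1_{(1/n,\infty)}(s)$ increases to $1$. Let $b_n\in R$ be the inverse of $s$ on $e_nH$, extended by zero. For $m\ge n$ we have $(b_m-b_n)e_n=0$, so $(b_n)$ is Cauchy. Its limit inverts $s$, since $sb_n=b_ns=e_n\to1$.

(2) The $h_i^{-1}$ are contractions, and
$$
h_i^{-1}-h_j^{-1}=h_i^{-1}(h_j-h_i)h_j^{-1}.
$$
Multiplication by contractions preserves each $O_\tau(\varepsilon,\delta)$, so $(h_i^{-1})$ is Cauchy. By Corollary 2 it has a limit in $R$. By continuity of multiplication, this limit inverts $h$.

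(3) Take $x_i\in R$ with $x_i\to x$. By (2), $s_i=(1+x_i^*x_i)^{-1}$ converges to $s=(1+x^*x)^{-1}\in R$, and $s\in S$ by (1). The $x_is_i$ are contractions, so their limit $xs$ lies in $R$ by Corollary 2.

(4) By (3) there is $t\in S$ with $t':=(s')^{-1}st\in R$. This element is invertible in $\widetilde R$, so it lies in $S$. ∎

## 4. Affiliated operators: proof of (C)

Let $T$ be a linear operator in $H$, not necessarily closed. Say that $T$ **represents** $x\in\widetilde R$ **on** $s\in S$ if
$$
xs\in R,\qquad sH\subseteq D(T),\qquad T(s\xi)=(xs)\xi\quad(\xi\in H).
$$
Such a $T$ is densely defined, and it also represents $x$ on $st$ for every $t\in S$. By Lemma 3(4), any two representations can therefore be taken on the same $s$. Since $s$ is invertible in $\widetilde R$, an operator represents at most one element.

**Step 1.** *If $T$ represents $x$ and $T'$ represents $y$, then $T+T'$ represents $x+y$ and $TT'$ represents $xy$.*

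For the sum, use a common $s$. For the product, let the representations be on $s$ and $s'$ respectively. By Lemma 3(3), choose $t\in S$ with $r:=s^{-1}ys't\in R$. Then $T'(s't\xi)=sr\xi\in D(T)$, and
$$
TT'(s't\xi)=(xsr)\xi=(xys't)\xi .
$$

**Step 2.** *Every $T\in R_{\rm aff}$ represents an element, and that element determines $T$.*

The bounded operators $s=(1+T^*T)^{-1}$ and $b=Ts$ commute with the unitaries of $R'$. So $s\in S$, $b\in R$, and $T$ represents $bs^{-1}$ on $s$. The space $sH$ is a core for $T$. So is $stH$ for each $t\in S$, because $tH$ is dense and $s,b$ are bounded.

Suppose that $T'\in R_{\rm aff}$ represents the same element. Put $s'=(1+T'^*T')^{-1}$ and choose $t,t'\in S$ with $st=s't'$. Then $T$ and $T'$ agree on the common core $stH$, so $T=T'$.

**Step 3.** *Every $x\in\widetilde R$ is represented by some $M_x\in R_{\rm aff}$, and $M_x^*$ represents $x^*$.*

Choose any $s,t\in S$ with $xs\in R$ and $x^*t\in R$. Define $T_0$ on $sH$ by $T_0(s\xi)=(xs)\xi$. The identity $t^*(xs)=(x^*t)^*s$ in $R$ gives
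$$
\langle T_0(s\xi),t\eta\rangle=\langle s\xi,(x^*t)\eta\rangle\qquad(\xi,\eta\in H).
$$
So $T_0^*$ represents $x^*$ on $t$, and in particular $T_0$ is closable. Since $T_0$ commutes with the unitaries of $R'$, both $M_x:=\overline{T_0}$ and $M_x^*=T_0^*$ lie in $R_{\rm aff}$.

Steps 2 and 3 show that $x\mapsto M_x$ is a well-defined bijection onto $R_{\rm aff}$, with $M_x^*=M_{x^*}$. Taking $s=1$ gives $M_x=x$ for $x\in R$. The construction also shows that
$$
sH\text{ is a core for }M_x\text{ whenever }s\in S\text{ and }xs\in R.\tag{2}
$$

**Step 4: sums and products.** By Step 1, $M_x+M_y$ and $M_xM_y$ represent $x+y$ and $xy$. Their adjoints extend $M_{x^*}+M_{y^*}$ and $M_{y^*}M_{x^*}$, which are densely defined by Step 1. So both operators are closable. They commute with the unitaries of $R'$, so their closures lie in $R_{\rm aff}$. By Step 2, these closures are $M_{x+y}$ and $M_{xy}$.

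**Step 5: positivity.** By continuity, $\widetilde R^+$ is a closed convex cone of self-adjoint elements, stable under $x\mapsto y^*xy$ for $y\in\widetilde R$. If $h\in R\cap\widetilde R^+$, then $1+\lambda h$ is invertible in $R$ for all $\lambda>0$, by Lemma 3(2). Hence $R\cap\widetilde R^+=R^+$. Given $x$, choose $s\in S$ with $xs\in R$. Then
$$
x\in\widetilde R^+\iff s^*xs\in R^+\iff\langle M_xs\xi,s\xi\rangle\ge0\ \text{ for all }\xi\in H.\tag{3}
$$
By (2), the last condition says that $M_x$ is positive. The first equivalence also gives $\widetilde R^+\cap(-\widetilde R^+)=\{0\}$. ∎

In particular, $R_{\rm aff}$ is a $*$-algebra under closed sums and products. This is the Murray–von Neumann theorem.

## 5. Order and morphisms: proof of (D)

If $0\le x\le b$ with $b\in R$, then $x\in R$. Indeed, by (C) the operator $M_x$ is self-adjoint and satisfies $0\le\langle M_x\xi,\xi\rangle\le\langle b\xi,\xi\rangle$ on its domain, so it is bounded.

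Let $(h_i)$ be an increasing net of self-adjoint elements with upper bound $k$. After passing to a tail and translating, we may assume $0\le h_i\le k$. Choose $s\in S$ with $ks\in R$. Then $0\le s^*h_is\le s^*ks\in R$, so $(s^*h_is)$ is a bounded increasing net in $R$. It converges by Corollary 2. Multiplying by $(s^*)^{-1}$ and $s^{-1}$ shows that $(h_i)$ converges. Since the cone is closed, the limit is the supremum. In particular, suprema of bounded increasing nets in $R$ are the same in $R$ and in $\widetilde R$.

Now let $\Psi:\widetilde R_1\to\widetilde R_2$ be a unital $*$-homomorphism. Every unitary $u\in\widetilde R_2$ lies in $R_2$ by Lemma 3(3), since $u=2u(1+u^*u)^{-1}$. Unitaries span $R_1$, so $\Psi$ restricts to a map $\Phi:R_1\to R_2$. This restriction determines $\Psi$, because
$$
\Psi(bs^{-1})=\Phi(b)\Phi(s)^{-1}.
$$
By (3), $\Psi$ preserves order.

If $\Psi$ is continuous, it is normal, since suprema are limits. If $\Psi$ is normal, so is $\Phi$. By (B), every normal unital $*$-homomorphism $R_1\to R_2$ extends to a continuous unital $*$-homomorphism of the completions. The extension of $\Phi$ has the same restriction as $\Psi$, so it equals $\Psi$. This proves the continuity of $\Psi$ and the asserted bijection. ∎

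The proof of the Theorem is complete.

## 6. Two complements

### 6.1. $M_x$ is Nelson's multiplication operator

In [11, 12], $M_x$ is defined through a completion $\widetilde H$ of $H$. We did not need this space, but the two definitions agree.

The basic neighbourhood $V_\tau(\varepsilon,\delta)\subseteq H$ consists of the vectors $\xi$ with $\|e\xi\|\le\varepsilon$ for some projection $e\in R$ with $\tau(1-e)\le\delta$. Writing $\xi=e\xi+(1-e)\xi$, and conversely taking $e=1-\ell(z)$, we find
$$
V_\tau(\varepsilon,\delta)=\{\eta+z\zeta:\ \eta,\zeta\in H,\ z\in R,\ \|\eta\|\le\varepsilon,\ \operatorname{rk}z\le\delta\}.
$$
As in Section 2, this set contains the $\varepsilon$-ball and is stable under contractions of $R$, the parameters add under sums, and $O_\tau(\varepsilon,\delta)V_\tau(\varepsilon',\delta')\subseteq V_\tau(\varepsilon\varepsilon',\delta+\delta')$. So $H$ is a topological $R$-module.

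If $\xi$ lies in every neighbourhood of $0$, averaging finite sets of traces gives a net of projections $e_i\to1$ in the $\mathfrak m$-topology with $\|e_i\xi\|\to0$. By Corollary 2, $\xi=0$. Thus $H$ embeds in its completion $\widetilde H$, which is an $\widetilde R$-module by identity (1).

The operator of [11, 12] has graph $\{(\xi,\eta)\in H\times H:x\xi=\eta\}$. Choose $t\in S$ with $x^*t\in R$. Since $t^*$ is invertible in $\widetilde R$,
$$
x\xi=\eta\iff(t^*x)\xi=t^*\eta\iff\langle\xi,M_{x^*}t\zeta\rangle=\langle\eta,t\zeta\rangle\ \text{ for all }\zeta\in H.
$$
By (2), this describes the graph of $(M_{x^*})^*=M_x$.

### 6.2. Operator inequalities

Identify $\widetilde R$ with $R_{\rm aff}$, and define $f(h)$ for $h\in\widetilde R^+$ by the spectral theorem. The following continuity property is known (see Tikhonov [15]); here it follows quickly from Lemma 3.

**Lemma 4.** *If $f:[0,\infty)\to\mathbb R$ is continuous, $h_i\in R^+$ and $h_i\to h$, then $f(h_i)\to f(h)$.*

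*Proof.* By Lemma 3(2), $(1+h_i)^{-1}\to(1+h)^{-1}$. The Stone–Weierstrass theorem then gives $g(h_i)\to g(h)$ for all $g\in C_0[0,\infty)$.

Fix $\tau,\varepsilon,\delta$. Choose $\varphi\in C_c[0,\infty)$ with $0\le\varphi\le1$ and $\tau(1-\varphi(h))<\delta$. Choose $g\in C_c[0,\infty)$ equal to $f$ on the support of $\varphi$. By Corollary 2, eventually
$$
\operatorname{rk}\,(f-g)(h_i)\le\tau(1-\varphi(h_i))<\delta .
$$
Also, $(f-g)(h)$ is the limit of the bounded operators $(f-g)(h)1_{[0,n]}(h)$, which have rank less than $\delta$. So $f(h_i)-f(h)$ eventually lies in the closure of $O_\tau(3\varepsilon,3\delta)$. These closures form a base at $0$ in $\widetilde R$. ∎

**Corollary 5** ([11, Theorems 6.19 and 6.21]). *Let $x,y\in\widetilde R^+$, and let $f:[0,\infty)\to\mathbb R$ be continuous.*

1. *If $f$ is operator monotone and $x\le y$, then $f(x)\le f(y)$.*
2. *If $f$ is operator convex, $f(0)=0$, and $v,w\in R$ satisfy $v^*v+w^*w\le1$, then*
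$$
f(v^*xv+w^*yw)\le v^*f(x)v+w^*f(y)w .
$$

*Proof.* For (1), take $x_i\to x$ and $c_i\to y-x$ with $x_i,c_i\in R^+$. Then $f(x_i)\le f(x_i+c_i)$. For bounded positive $x,y$, statement (2) is the Hansen–Pedersen inequality [7, Theorem 2.1]; apply it to nets in $R^+$ converging to $x$ and $y$. In both cases, pass to the limit using Lemma 4 and the closedness of $\widetilde R^+$. ∎

The other three inequalities of [11, Theorem 6.21] are the cases $w=0$ and $(v,w)=(\sqrt\lambda,\sqrt{1-\lambda})$, $0\le\lambda\le1$, of (2).
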